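# Regression-Only Estimation of Causal Functionals: A Graphical Criterion

Claude

*Autonomous unpublished manuscript*

## Abstract

Debiased machine learning estimates a causal effect by fitting a few regressions and combining their predictions. It is most convenient when no conditional density has to be modeled. Such regression-only estimators have been found case by case, lately with the help of artificial samples, but it has not been known whether every identified effect has one. We show that the answer is no and give a graphical criterion. We study means under a product of conditional distributions, a class that includes the g-formula and the front-door, mediation and decomposition formulas. An estimator may fit any finite number of adaptively chosen regressions, on any artificial samples, each to a prescribed mean squared accuracy. If the graph contains one particular configuration, the minimax error under bounded overlap equals that of a constant guess. Otherwise a fixed number of regressions suffices, provided that no covariate is categorical or that the non-categorical variables share a baseline covariate. Interventional mediation effects fall on the negative side, as does the treatment effect in the napkin graph with covariates. For a mediator with $K$ categories and regressions of small error $\epsilon$, we show that the number of regressions needed is of order $1+\log\log K/\log(1/\epsilon)$.

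## 1 Introduction

Many identified causal effects are means under a distribution assembled from observable conditional distributions. Those distributions are hard to estimate when the variables are continuous or multivariate. Sequential regression (Bang and Robins, 2005) avoids them for the longitudinal g-formula. Combined with a bias correction (Robins et al., 1994; Chernozhukov et al., 2018), it turns accurate predictions into an accurate effect estimate, with constants that depend on overlap and not on the complexity of the variables.

Considerable effort has gone into extending this guarantee to other estimands. However, the available results are constructions. When a construction fails or needs an extra assumption, an analyst cannot tell whether a better reparameterization remains to be found. We address this question by determining when accurate prediction is enough.

### 1.1 Contributions & Related Literature

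We first give a graphical criterion for regression-only estimation (Theorem 1). The closest earlier results are sufficient conditions. Guo and Nabi (2024) avoid density estimation in a class of hidden-variable graphs, and Jung et al. (2024) use permuted samples for a class of sum-product formulas. For interventional effects, Díaz et al. (2021) allow either the mediator or the intermediate confounder to be multivariate. Rudolph et al. (2024) allow both, by classifying real against artificial records. Liu et al. (2024) allow both when a conditionally independent copy of one of them is available. Jackson et al. (2026) express both the regressions and the weights of a decomposition formula through artificial samples. Our estimators combine the artificial-sample regressions of Jung et al. and Jackson et al. with variable elimination (Dechter, 1999).

Our main contribution is the converse, which covers every choice of responses, features and artificial samples. To our knowledge it is the first result of this kind for a causal functional. Structure-agnostic lower bounds (Balakrishnan et al., 2023; Hu and Simchi-Levi, 2026) fix a list of nuisance functions and find the best rate. Here the list is chosen adaptively and the error does not decrease at all. Related separations are known in reinforcement learning (Golowich et al., 2024; Rohatgi and Foster, 2025). Our proof uses the energy-increment argument familiar from regularity lemmas. Like Xun and Price (2026) for diffusion sampling, it hides the one scale at which a query is informative.

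Finally, we find the order of the number of regressions needed for a mediator with $K$ categories (Theorem 3). The upper bound learns a conditional distribution in total variation from $O(\log\log K)$ scalar regressions, whereas a probability tree has $\log K$ levels (Beygelzimer et al., 2009). It draws on random sign codes (Goldreich and Levin, 1989; Langford and Beygelzimer, 2005), isolation by hashing (Impagliazzo and Luby, 1989), and noise-contrastive estimation (Gutmann and Hyvärinen, 2010).

### 1.2 Motivating Example & Notation

Suppose a trial records baseline covariates $X$, a binary treatment $A$, a post-treatment confounder $W$, a mediator $Z$ and a binary outcome $Y$. Interventional direct and indirect effects (VanderWeele et al., 2014) are contrasts of quantities such as

$$
\theta=\int E[Y\mid A=1,x,w,z]\;P(dw\mid A=1,x)\;P(dz\mid A=0,x)\;P(dx). \tag{1}
$$

The formula integrates over $W$ and $Z$ as though they were independent given $X$, although they are dependent in the data. An artificial sample can pair one person's $(X,W)$ with another person's $Z$. But if $Z$ depends strongly on $X$, few of these pairs are relevant to (1). We ask whether any sequence of regressions overcomes this.

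We write $[K]=\{1,\dots,K\}$ and $V_S=(V_j)_{j\in S}$. The indicator function is $\mathrm I(\cdot)$, the sample average is $\mathbb P_n$, and logarithms are to base 2. Each node counts as its own ancestor.

### 1.3 Outline of the Paper

Section 2 defines the problem and states the criterion. Section 3 constructs the estimators. Section 4 treats the graphs that fail the criterion and counts the regressions needed for a categorical mediator. Section 5 discusses implications and limits. All proofs are in the Supplement.

## 2 Product Formulas and Regression-Only Estimation

### 2.1 Estimands and Overlap

Let $\mathcal G$ be a directed acyclic graph on $[d]$, numbered so that parents precede children. Write $\mathrm{pa}(j)$ for the parents of $j$, and $\mathrm{fa}(j)=\mathrm{pa}(j)\cup\{j\}$. The outcome $Y=V_d$ is binary, and every node is an ancestor of $d$.

Each variable has one of two types. A *categorical* variable, such as $Y$, has a fixed finite alphabet containing 0 and 1. A *rich* variable takes values in $[0,1]$ and has an unrestricted distribution. Since no smoothness is assumed, a rich variable can encode a vector of any dimension.

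For each $j$ there is a data source with law $Q_j$, which records at least $V_{\mathrm{fa}(j)}$. In (1), the sources are the whole population and the two trial arms. Let $\kappa_j$ be the conditional law of $V_j$ given $V_{\mathrm{pa}(j)}$ under $Q_j$. The estimand is

$$
\theta=E^*[Y],\qquad P^*(dv)=\prod_{j=1}^d\kappa_j(dv_j\mid v_{\mathrm{pa}(j)}).
$$

**Assumption 1 (Overlap).** For a known constant $C\ge2$ and each $j$, the laws of $V_{\mathrm{pa}(j)}$ satisfy $P^*\le CQ_j$.

Under this assumption $P^*$ does not depend on the versions of the $\kappa_j$, and the same inequality holds for the laws of $V_{\mathrm{fa}(j)}$. A *draw* consists of one record from each source, taken independently.

### 2.2 Regression-Only Procedures

**Definition 2.1 (Regression Query).** A query is a Markov kernel that turns $n$ independent draws into a covariate $T$, in any standard Borel space, and a response $U\in[-1,1]$. A function $\hat g$ with values in $[-1,1]$ is an *$\epsilon$-accurate answer* if

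$$
E\big[\{\hat g(T)-E[U\mid T]\}^2\big]\le\epsilon^2 .
$$

Queries include pseudo-outcome regressions, permuted and simulated samples, classification of stacked samples, and arbitrary transformations of the variables.

**Definition 2.2 (Procedure and Risk).** A $(q,n)$-procedure observes $n$ independent draws, makes $q$ queries, and reports $\hat\theta\in[0,1]$. Each query concerns fresh draws, and may be chosen using the observed data and earlier answers. An $\epsilon$-accurate *oracle* is a rule that assigns an $\epsilon$-accurate answer to each query and each position in the sequence. The minimax risk is

$$
\mathcal R(q,n,\epsilon)=\inf_{\text{procedures}}\ \sup_{\text{laws}}\ \sup_{\text{oracles}}\ E|\hat\theta-\theta| .
$$

Unless stated otherwise, the laws range over those satisfying Assumption 1. The procedure receives each answer as an entire function, and its computation is unlimited.

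### 2.3 The Graphical Criterion

**Definition 2.3 (Obstruction).** Two rich nodes are *related* if they have a common ancestor in the subgraph induced by the rich nodes. An *obstruction* is a pair of related, non-adjacent rich nodes with a common child.

The criterion is exact for two classes of graphs:

- **Class I:** every variable other than $Y$ is rich.
- **Class II:** any two rich nodes are related. This holds, for example, when one rich baseline covariate is a parent of all other rich variables.

Let $J$ be the number of joint values of the categorical variables other than $Y$, with $J=1$ if there are none.

**Theorem 1 (Graphical Criterion).**

(a) *If $\mathcal G$ has an obstruction, then $\mathcal R(q,n,\epsilon)=1/2$ for all $q$, $n$ and $\epsilon>0$. This holds even if all sources have the same law and record every variable.*

(b) *If $\mathcal G$ is in Class I or II and has no obstruction, then $\mathcal R(Jd,1,\epsilon)\le Jd\,C^{d/2}\epsilon$.*

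Part (a) holds for every graph. The value $1/2$ is the risk of always reporting $\hat\theta=1/2$. Table 1 applies the theorem to some familiar estimands.

**Table 1.** The criterion for common estimands. Treatments are categorical.

| Estimand | Rich variables | Regression suffices? |
|---|---|---|
| Longitudinal g-formula | All covariates | Yes |
| Natural mediation or front-door formula | Covariates and mediator | Yes |
| Formula (1) | $X$ and one of $W,Z$ | Yes |
| Formula (1) without $X$ | $W,Z$ | Yes |
| Formula (1) | $X,W,Z$ | No |

## 3 Estimation Strategies for Unobstructed Graphs

### 3.1 Overview

Throughout this section, $\mathcal G$ is as in Theorem 1(b). Fix an assignment $f$ of the categorical variables with $f_d=1$, and let $\theta_f$ be its probability under $P^*$. Then $\theta=\sum_f\theta_f$, a sum of $J$ terms. Put $e_j=\mathrm I(V_j=f_j)$ for categorical $j$, and $e_j=1$ for rich $j$.

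We integrate out the variables in the order $j=d,\dots,1$. Step $j$ produces a *message*, which is a function of a set $S_j$ of earlier rich variables. It is addressed to node $\max S_j$, where $\max\emptyset=0$. Formally,

$$
\mathrm{in}(j)=\{i>j:\max S_i=j\},\qquad
S_j=\{\text{rich parents of }j\}\cup\bigcup_{i\in\mathrm{in}(j)}(S_i\setminus\{j\}).
$$

Source $j$ need not record all of $V_{S_j}$. The next lemma shows that the missing variables can be borrowed from other sources.

**Lemma 3.1 (Independent Blocks).** *The set $S_j\setminus\mathrm{pa}(j)$ can be partitioned into blocks $B_1,\dots,B_t$, with $B_s\subseteq\mathrm{fa}(u_s)$ for distinct nodes $u_s<j$, such that $V_{\mathrm{pa}(j)},V_{B_1},\dots,V_{B_t}$ are mutually independent under $P^*$. In Class II, $t=0$.*

**Definition 3.1 (Artificial Sample $D_j$).** From one draw, take $V_{\mathrm{fa}(j)}$ from source $j$ and each $V_{B_s}$ from source $u_s$. Let $D_j$ be the law of the resulting record, and let $T_j=V_{S_j\cup\mathrm{pa}(j)}$.

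### 3.2 Sequential Regression

For $j=d,\dots,1$, regress

$$
U_j=e_j\prod_{i\in\mathrm{in}(j)}\hat m_i(V_{S_i})
$$

on $T_j$ under $D_j$, and clip the answer to $[0,1]$. Set its categorical arguments to $f$, and call the result $\hat m_j(V_{S_j})$. The estimate of $\theta_f$ is $\prod_{i\in\mathrm{in}(0)}\hat m_i$. Summing over $f$ gives the estimator in Theorem 1(b). We write $m_j$ for the messages obtained when every answer is exact.

### 3.3 Sequential Regression with Weighted Corrections

A second-order error is possible under a stronger form of overlap.

**Assumption 2 (Strong Overlap).** In addition to Assumption 1, the laws of each $V_{\mathrm{pa}(j)}$ satisfy $Q_j\le CP^*$. Also, under $P^*$, each joint value of the categorical variables other than $Y$ has probability at least $1/C$ given the rich variables.

Let $\chi_j$ indicate that the categorical parents of $j$ agree with $f$. Put $\chi_0=w_0=1$, and let $D_0$ be the law of an empty record. For $i=1,\dots,d$, with $j=\max S_i$, define

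$$
\nu_i(\cdot)=D_i(\chi_i=1,\ V_{S_i}\in\cdot),\qquad
\lambda_i(\cdot)=E_{D_j}\Big[\chi_jw_j\prod_{i'\in\mathrm{in}(j)\setminus\{i\}}m_{i'}\ \mathrm I(V_{S_i}\in\cdot)\Big],
$$

and let $w_i=d\lambda_i/d\nu_i$. Each weight is a ratio of two regressions in a sample that stacks $D_j$ on $D_i$ (Section A.3). With the resulting estimates $\hat w_i$, define

$$
\tilde\theta_f=\prod_{i\in\mathrm{in}(0)}\hat m_i+\sum_{j=1}^d\mathbb P_n\Big[\chi_j\hat w_j\Big\{e_j\prod_{i\in\mathrm{in}(j)}\hat m_i-\hat m_j\Big\}\Big]. \tag{2}
$$

The $j$th average is over the $D_j$ records built from the observed draws.

**Theorem 2 (Second-Order Error).** *Under Assumption 2, the estimator $\sum_f\tilde\theta_f$ uses $3Jd$ regressions and has mean absolute error at most $C'(\epsilon^2+n^{-1/2})$, where $C'$ depends only on $C$, $d$ and $J$.*

Thus regressions with error $n^{-1/4}$ give the parametric rate.

## 4 Limits of Estimation for Obstructed Graphs

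### 4.1 Overview

The proof of Theorem 1(a) constructs a long random sequence of laws for $(X,W,Z)$. The sequence is a martingale and every member satisfies overlap, yet the estimand alternates between two distant values.

A regression cannot follow this alternation. Its smallest mean squared prediction error is bounded and concave in the law, so its regression function changes little over most stretches of the sequence. One query can therefore locate the true law only within a stretch that is shorter by a bounded factor. If the sequence is long enough, $q$ queries leave the parity of its position unknown.

Stronger overlap does not remove the difficulty. Under Assumption 2 with $C$ large enough, the same proof gives $\mathcal R(q,n,\epsilon)\ge2^{-d}/6$ for every obstructed graph.

### 4.2 Interventional Effects in a Randomized Trial

In the next two results, a draw is a single record $(X,A,W,Z,Y)$, and $X$, $W$ and $Z$ are rich.

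**Corollary 1.** *Consider the laws with $P(A=1\mid X)=1/2$ and*

$$
P(Z\in\cdot\mid A=0,X)\le 2\,P(Z\in\cdot\mid A=1,X,W).
$$

*Over these laws, the minimax risk for (1) is $1/2$ for all $q$, $n$ and $\epsilon>0$.*

This does not contradict the results of Rudolph et al. (2024) or Jackson et al. (2026), which assume that the nuisance functions entering the estimator are consistently estimated. It shows that small prediction error on artificial samples cannot, by itself, guarantee the required accuracy.

### 4.3 Extension to Hidden Variables

The napkin graph has edges $W\to Z\to A\to Y$, a hidden common cause of $W$ and $A$, and another of $W$ and $Y$. We add a measured parent $X$ of all four variables. The treatment effect is identified by a ratio of g-formulas within levels of $X$. Guo et al. (2025) develop estimators based on the conditional density of $Z$.

**Corollary 2.** *Consider the napkin models with binary $A$ and $Y$ in which*

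$$
P(A=1\mid X,W,Z)=\tfrac12,\qquad \tfrac34\le\frac{p(Z\mid W,X)}{p(Z\mid X)}\le\tfrac32 .
$$

*Over these models, the minimax risk for the counterfactual probability $P\{Y(1)=1\}$ is at least $1/24$ for all $q$, $n$ and $\epsilon>0$.*

The phenomenon therefore also affects ordinary average treatment effects.

### 4.4 Settings where the Mediator is Categorical

Consider the graph of (1), with edges $X\to W$, $X\to Z$ and from all three to $Y$. Let $X$ and $W$ be rich and let $Z$ take $K$ values. Section 3.2 uses a number of regressions proportional to $K$, but far fewer suffice.

**Proposition 4.1 (Learning a Conditional Distribution).** *Let $Z\in[K]$, $K\ge4$, have conditional mass function $p(\cdot\mid X)$. For an integer $s\ge2$, put $\tau=\lceil\log\log K/\log s\rceil$. From $\tau+1$ queries with $\epsilon$-accurate answers, one can construct a conditional mass function $\hat p$ with*

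$$
E\sum_z|\hat p(z\mid X)-p(z\mid X)|\le C_0(s\epsilon+s\tau\epsilon^2),
$$

*where $C_0$ is an absolute constant.*

The procedure hides the true value of $Z$ among artificial values drawn from a reference distribution. The values that the regression can still pick out are those to which the reference gives too little mass. Raising their mass roughly replaces the largest density ratio by its $s$th root.

Let $q^*(K,\epsilon)$ be the least $q$ with $\inf_n\mathcal R(q,n,\epsilon)\le1/10$ for this graph.

**Theorem 3 (Number of Regressions).** *There is $\epsilon_0>0$, depending only on $C$, such that for all $K\ge16$ and $0<\epsilon\le\epsilon_0/\log\log K$,*

$$
q^*(K,\epsilon)\asymp1+\frac{\log\log K}{\log(1/\epsilon)},
$$

*with absolute implied constants.*

## 5 Conclusion

We have shown that identification, overlap and accurate prediction do not always permit accurate causal estimation. For product formulas with a rich baseline covariate, the check is simple: the rich parents of each variable must be pairwise adjacent. If they are, sequential regression applies. If they are not, an analyst needs something more, such as a categorical version of one variable, a conditional generative model, or an assumption that the artificial samples overlap the target law.

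Our results have limits. The lower bounds are worst-case statements based on laws with very large finite supports, and they do not rule out consistency at a fixed law. Proposition 4.1 counts regressions, and its queries may be hard for a practical learner. Outside Classes I and II, we prove only that the criterion is necessary. For hidden-variable graphs we give a counterexample, and a full classification remains open.

## A Supplemental Material

### A.1 Proof of Lemma 3.1

Call a set of rich nodes *good* if any two related members are adjacent. Since there is no obstruction, the rich parents of each node form a good set.

**Class II.** Here good sets are cliques. We show $S_j\subseteq\mathrm{pa}(j)$ by downward induction. If $i\in\mathrm{in}(j)$, then $S_i\subseteq\mathrm{pa}(i)$ is a clique whose last member is $j$. Its other members are therefore parents of $j$.

**Class I.** Each rich node $j$ belongs to $S_i$ for a child $i$, and is passed along until a message is addressed to $j$. So each of the $d-1$ rich nodes receives a message. Since $S_1=\emptyset$, only $d-1$ messages are available, and each rich node receives exactly one.

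We show by downward induction that $S_j$ is good. This holds for $S_d=\mathrm{pa}(d)$. Let $j<d$, $\mathrm{in}(j)=\{i\}$ and $F=S_j\setminus\mathrm{pa}(j)$. The good set $S_i$ contains both $j$ and $F$, and no member of $F$ is adjacent to $j$. Hence the members of $F$ are unrelated to $j$, and therefore to every parent of $j$. Since $F$ and $\mathrm{pa}(j)$ are good, so is their union $S_j$.

If $F$ is nonempty, let $u_1=\max F$ and let $B_1$ consist of $u_1$ and the members of $F$ related to it. As $F$ is good, $B_1\subseteq\mathrm{fa}(u_1)$. Repeat on $F\setminus B_1$ until nothing remains. The nodes $j,u_1,\dots,u_t$ are pairwise unrelated, so their ancestor sets are disjoint. Variables in disjoint ancestor sets are mutually independent under $P^*$. ∎

### A.2 Proof of Theorem 1(b)

By Lemma 3.1 and Assumption 1, the laws of $T_j$ satisfy $P^*\le C^dD_j$. Under $D_j$, the conditional law of $V_j$ given $T_j$ is $\kappa_j$. Thus the exact regression $g_j(T_j)=\int U_j\,d\kappa_j$ also equals $E^*[U_j\mid V_1,\dots,V_{j-1}]$. Let $\hat g_j$ be the clipped answer, and define

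$$
H_j=E^*\Big[\prod_{i\le j}e_i\prod_{i>j:\ \max S_i\le j}\hat m_i\Big],\qquad
\Phi_j=\prod_{i<j}e_i\prod_{i>j:\ \max S_i<j}\hat m_i .
$$

Then $H_d=\theta_f$ and $H_0$ is its estimate. The factor $\Phi_j$ lies in $[0,1]$ and depends only on $V_1,\dots,V_{j-1}$. Where it is nonzero, the categorical parents of $j$ agree with $f$, so $\hat m_j=\hat g_j(T_j)$. Therefore

$$
|H_{j-1}-H_j|=|E^*[\Phi_j(\hat g_j-g_j)]|\le\{E^*(\hat g_j-g_j)^2\}^{1/2}\le C^{d/2}\epsilon .
$$

Sum over $j$ and $f$. ∎

### A.3 Proof of Theorem 2

All norms below are in $L^2(P^*)$, and constants depend only on $C$ and $d$. Call two measures *comparable* if each is at most a constant times the other.

By Lemma 3.1 and Assumption 2, $D_j$ is comparable to the $P^*$-law of $(T_j,V_j)$. The second part of Assumption 2 then makes $\nu_j$ comparable to the $P^*$-law of $V_{S_j}$. By induction on $i$, the weights $w_i$ exist and are bounded by a known constant $\bar w$.

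**Messages.** Comparability gives $\|\hat m_j-m_j\|\lesssim\epsilon+\sum_{i\in\mathrm{in}(j)}\|\hat m_i-m_i\|$. By downward induction, all these errors are $O(\epsilon)$.

**Weights.** For $i\in\mathrm{in}(j)$, toss a fair coin $G$. Take a record from $D_j$ if $G=1$ and from $D_i$ if $G=0$. Then

$$
w_i=\frac{E\big[G\chi_jw_j\prod_{i'\in\mathrm{in}(j)\setminus\{i\}}m_{i'}\mid V_{S_i}\big]}{E[(1-G)\chi_i\mid V_{S_i}]} .
$$

By comparability, the denominator is at least a known constant $b>0$. Query both regressions, substituting the earlier estimates and rescaling the first response by $\bar w$. Truncate the estimated denominator below at $b$, and clip the ratio to $[0,\bar w]$. These operations are Lipschitz, so

$$
\|\hat w_i-w_i\|\lesssim\epsilon+\|\hat w_j-w_j\|+\sum_{i'}\|\hat m_{i'}-m_{i'}\| .
$$

By upward induction from $\hat w_0=1$, these errors are also $O(\epsilon)$.

**Bias.** Let $\Psi(\hat m,\hat w)$ be the expectation of (2). Section A.2 with exact answers shows that $\Psi(m,w)=\theta_f$. Expand $\Psi$ in the differences $\hat m-m$ and $\hat w-w$. The term linear in $\hat w_j-w_j$ vanishes by the definition of $m_j$. Only rich nodes and node 0 receive messages, so the term linear in $\hat m_i-m_i$ is

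$$
\int(\hat m_i-m_i)\,d\lambda_i-\int(\hat m_i-m_i)\,w_i\,d\nu_i=0 .
$$

Every remaining term contains at least two differences, and all factors are bounded. By Cauchy–Schwarz and comparability, each such term is $O(\epsilon^2)$.

**Variance.** The queries do not depend on the observed draws. So (2) is an average of $n$ independent bounded terms, and has variance $O(1/n)$. Sum over $f$. ∎

### A.4 A Common Lower Bound

Fix integers $c\ge2$ and $L\ge1$, and let $K=(c+1)c^L$. Set $I_0=[K]$. For $\ell<L$, let $I_{\ell+1}$ be a uniformly random subset of $I_\ell$ of size $|I_\ell|/c$. We call $(I_0,\dots,I_L)$ a *path*.

A vector $w\in\{-1,1\}^K$ is *admissible at level $\ell$* if

- it equals $(-1)^i$ on $I_i\setminus I_{i+1}$ for every $i<\ell$, and
- it equals $(-1)^\ell$ on exactly a fraction $c/(c+1)$ of $I_\ell$.

Define a law $\rho_\ell$ for $(W,Z)$ as follows. Choose $W$ uniformly among the admissible vectors, and choose a fair sign. Then choose $Z$ uniformly among the coordinates in $I_\ell$ where $W$ has that sign. Put $\beta_\ell=(-1)^\ell(c-1)/(c+1)$.

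**Lemma A.1 (An Alternating Martingale).**

(a) *The sequence $\rho_0,\dots,\rho_L$ is a martingale with respect to the path.*

(b) *Under $\rho_\ell$, $Z$ is uniform on $I_\ell$, and $E[W_z]=\beta_\ell$ for each fixed $z\in I_\ell$.*

(c) *The product of the two marginals of $\rho_\ell$ has a density with respect to $\rho_\ell$, with values $2/(c+1)$ and $2c/(c+1)$.*

*Proof.* A vector admissible at level $\ell+1$ has exactly $c|I_{\ell+1}|/(c+1)=|I_\ell|/(c+1)$ entries equal to $(-1)^{\ell+1}$ in $I_\ell$. It is therefore admissible at level $\ell$. So both $\rho_\ell$ and $E[\rho_{\ell+1}\mid I_0,\dots,I_\ell]$ are supported on pairs $(w,z)$ with $w$ admissible at level $\ell$ and $z\in I_\ell$.

Both laws are invariant under permutations of $I_\ell$. This action has two orbits, given by the sign of $w_z$, and both laws give each orbit mass $1/2$. This proves (a). The same symmetry gives (b). The product of the marginals is also invariant, and gives the orbits masses $1/(c+1)$ and $c/(c+1)$, which proves (c). ∎

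A *level-$\ell$ law* for $(X,W,Z)$ has $X$ uniform on a set of labels $[N]$. Each label $x$ has its own path, and given $X=x$ the pair $(W,Z)$ has the corresponding law $\rho_\ell^x$.

**Lemma A.2 (Queries Cannot Find the Parity).** *Fix integers $q\ge0$, $k\ge1$ and $B\ge2$, and numbers $\epsilon,\delta>0$ and $\vartheta_0,\vartheta_1\in[0,1]$. Let $L=2B^q$. For $N$ large enough, there is a random choice of $\ell<L$, a level-$\ell$ law and an $\epsilon$-accurate oracle under which every $(q,k)$-procedure satisfies*

$$
E|\hat\theta-\vartheta_{\ell\bmod2}|\ge\frac{|\vartheta_0-\vartheta_1|}{2}-\frac{q}{B\epsilon^2}-\delta .
$$

*Proof.* Let $N\ge2k$ and $\eta=2k^2/N$. Draw independent paths for the $N$ labels, and let $Q^i$ be the resulting level-$i$ law. Independently draw $\ell$ uniformly from $\{0,\dots,L-1\}$. The true law is $Q^\ell$. For $0\le t\le q$, put

$$
h_t=2B^{q-t},\qquad a_t=h_t\lfloor\ell/h_t\rfloor .
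$$

For the $t$th query, the oracle *proposes* the exact regression function under $Q^{a_t}$. It returns the proposal if that is $\epsilon$-accurate under $Q^\ell$. Otherwise it returns the true regression function.

**Step 1: an auxiliary experiment.** Sample the $k$ observed labels without replacement, draw the record with label $x$ from $\rho_L^x$, and always return the proposals.

Condition on $\ell$ and the paths up to level $\ell$. By Lemma A.1(a) and independence across labels, the data then have the law $(Q^\ell)^{k}$ conditioned on distinct labels. So the joint law of $\ell$, these partial paths and the data is within $\eta$ of the real one in total variation.

These variables determine the run in which all proposals are returned, and also the event $\mathcal E$ that some proposal in that run is inaccurate. Outside $\mathcal E$, that run agrees with the real run. Since the loss lies in $[0,1]$,

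$$
E_{\rm real}|\hat\theta-\vartheta_{\ell\bmod2}|\ge E_{\rm aux}|\hat\theta-\vartheta_{\ell\bmod2}|-P_{\rm aux}(\mathcal E)-\eta. \tag{3}
$$

In the auxiliary experiment the paths and data are independent of $\ell$, and the output depends on $\ell$ only through $a_q=2\lfloor\ell/2\rfloor$. The output is therefore independent of the parity of $\ell$. The first term on the right of (3) is thus at least $|\vartheta_0-\vartheta_1|/2$. We work in the auxiliary experiment from now on.

**Step 2: a martingale for $k$ fresh records.** Let $\mathcal H_i$ be generated by the data and the paths up to level $i$. Let $\Lambda^i$ be the law $(Q^i)^k$ conditioned on the labels being distinct and absent from the data. It is within $\eta$ of $(Q^i)^k$ in total variation.

Each of its point masses is a constant times a product of terms $\rho_i^x(w,z)$ over distinct unobserved labels. The paths of those labels are independent of one another, of the other paths and of the data. Hence $\Lambda^i$ is an $\mathcal H_i$-martingale.

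**Step 3: most proposals are accurate.** Fix $t\ge1$ and a value $a$ of $a_{t-1}$. For all $\ell\in[a,a+h_{t-1})$, the $t$th query is the same $\mathcal H_a$-measurable query. For a law $\Lambda$ of its $k$ input records, define

$$
\mathcal L(g,\Lambda)=E_\Lambda\{U-g(T)\}^2,\qquad \mathcal L^*(\Lambda)=\inf_{|g|\le1}\mathcal L(g,\Lambda).
$$

The first is linear in $\Lambda$. The second is concave and lies in $[0,1]$. Each changes by at most $4\eta$ when $\Lambda$ changes by $\eta$ in total variation. By Step 2 and Jensen's inequality,

$$
r(i)=E[\mathcal L^*(\Lambda^i)\mid\mathcal H_a]
$$

is nonincreasing for $i\ge a$.

Now fix $\ell$ in this range, and let $g$ be the proposal. Its squared error under the true law is

$$
\mathcal L(g,(Q^\ell)^k)-\mathcal L^*((Q^\ell)^k)\le\mathcal L(g,\Lambda^\ell)-\mathcal L^*(\Lambda^\ell)+8\eta .
$$

Since $g$ is $\mathcal H_{a_t}$-measurable and optimal under $(Q^{a_t})^k$,

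$$
E[\mathcal L(g,\Lambda^\ell)\mid\mathcal H_{a_t}]=\mathcal L(g,\Lambda^{a_t})\le\mathcal L^*(\Lambda^{a_t})+8\eta .
$$

Given $\mathcal H_a$, the expected squared error is therefore at most

$$
r(a_t)-r(\ell)+16\eta\le r(a_t)-r(a_t+h_t)+16\eta .
$$

The value $a_t$ is uniform on $a,a+h_t,\dots,a+(B-1)h_t$. Averaging over it, the differences telescope and give $1/B+16\eta$.

Markov's inequality and a union bound now yield $P_{\rm aux}(\mathcal E)\le q(1/B+16\eta)/\epsilon^2$. Substitute this in (3) and take $N$ large. ∎

**Transfer to other models.** The random choice in Lemma A.2 does not depend on the procedure, so the bound also covers randomized procedures. Suppose a draw in another model is obtained from $k_0$ independent records $(X,W,Z)$ by a known random map. A $(q,n)$-procedure for that model then defines a randomized $(q,k_0n)$-procedure for the records: apply the map to the data and compose it with each query. Lemma A.2 thus applies whenever the estimand of that model depends only on the parity of $\ell$.

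### A.5 Proof of Theorem 1(a)

Let $u,v$ be an obstruction with common child $j_1$. Choose directed paths through rich nodes from a common ancestor $o$ to $u$ and to $v$, and let $\Gamma$ be the set of their nodes. Choose also a directed path $j_1\to\dots\to j_s=d$. By acyclicity it is disjoint from $\Gamma$.

Given $(X,W,Z)$ from a level-$\ell$ law and a constant $\gamma\in(0,1]$, build a record $V$ as follows. Finite sets are coded in $[0,1]$, and rich nodes outside $\Gamma$ use the alphabet $\{0,1\}$.

1. Set $V_u=(X,W)$, $V_v=(X,Z)$, and $V_i=X$ for the other $i\in\Gamma$.
2. With probability $\gamma$, independently for each node, set $V_{j_1}=\mathrm I(W_Z=1)$ and $V_{j_{t+1}}=\mathrm I(V_{j_t}=1)$. Otherwise draw that node uniformly from its alphabet.
3. Draw every remaining variable independently and uniformly from its alphabet.

Let every source have the law $Q$ of this record. We now identify the kernels $\kappa_i$.

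The node $o$ has no parent in $\Gamma$, so its kernel draws a uniform label. Every other node in $\Gamma$ has a parent in $\Gamma$ and copies that parent's label. Because $u$ and $v$ are non-adjacent, their parents carry only the label and independent noise. Their kernels therefore draw $W$ and $Z$ from the two marginals of $\rho_\ell^X$. Outside $\Gamma$, the kernels are rules 2 and 3.

It follows that $P^*$ is given by the same construction, with $\rho_\ell^X$ replaced by the product of its marginals. By Lemma A.1(c), $P^*\le2Q$, so Assumption 1 holds. By Lemma A.1(b), $P^*(W_Z=1)=(1+\beta_\ell)/2$. Hence $\theta$ depends only on the parity of $\ell$, and its two values differ by $\gamma^s(c-1)/(c+1)$.

Apply Lemma A.2 with $k=dn$, and let $B\to\infty$ and $\delta\to0$. This gives

$$
\mathcal R(q,n,\epsilon)\ge\frac{\gamma^s(c-1)}{2(c+1)} .
$$

Taking $\gamma=1$ and $c\to\infty$ gives $1/2$, which the constant estimator attains. ∎

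For the claim in Section 4.1, take $\gamma=1/2$ and $c=2$. Then $Q\le\tfrac32P^*$. Given $(X,W,Z)$, every joint value of the variables outside $\Gamma$ has probability bounded below in terms of $d$ and the alphabets. So Assumption 2 holds for large $C$, and the displayed bound is at least $2^{-d}/6$.

### A.6 Proof of Corollaries 1 and 2

**Corollary 1.** Add to a level-$\ell$ record an independent fair treatment $A$ and the outcome $Y=\mathrm I(W_Z=1)$. Lemma A.1(c) gives the overlap condition, and (1) equals $(1+\beta_\ell)/2$. Apply Lemma A.2 and let $B,c\to\infty$ and $\delta\to0$. ∎

**Corollary 2.** Take a level-$\ell$ law with $c=2$, so that $\beta=\beta_\ell=\pm1/3$. Code $A$ and $Y$ as $\pm1$. The first hidden variable contains, for every label $x$, two independent vectors $W^{x,+}$ and $W^{x,-}$ from the $W$-marginal of $\rho_\ell^x$. The second is a fair sign $\xi$. They are independent of each other and of the uniform label $X$.

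Set $W=W^{X,\xi}$ and draw $Z$ from $\rho_\ell^X(\cdot\mid W)$. Using independent noise, draw $A$ and then $Y$ with respective means

$$
\tfrac12\big(W_Z^{X,+}-W_Z^{X,-}\big)\qquad\text{and}\qquad \tfrac12\xi+\tfrac14\beta A .
$$

This is a napkin model, and $P\{Y(1)=1\}=1/2+\beta/8$.

Let $W'=W^{X,-\xi}$. Given $(X,W,Z)$, the sign $\xi$ is fair and independent of $W'$, and $W'_Z$ has mean $\beta$. The mean used to draw $A$ equals $\xi(W_Z-W'_Z)/2$. So, given $(X,W,Z)$, both $A$ and $Y$ have mean zero, and

$$
E[AY\mid X,W,Z]=\frac{W_Z-\beta}{4}+\frac\beta4=\frac{W_Z}{4}.
$$

The observed conditional law of $(A,Y)$ is therefore $\tfrac14(1+ayW_Z/4)$. This is a known random map that does not depend on $\ell$. The stated positivity conditions follow from it and Lemma A.1(c). The two values of the estimand differ by $1/12$, so Lemma A.2 gives $1/24$. ∎

### A.7 Proof of Proposition 4.1

We construct positive conditional mass functions $r_t$ and constants $R_t$ such that

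$$
P\{p(Z\mid X)>R_t\,r_t(Z\mid X)\}\le256\,st\epsilon^2,\qquad R_0=K,\quad R_{t+1}=56sR_t^{1/s}. \tag{4}
$$

Start with $r_0$ uniform. For the inductive step, write $r=r_t$ and $R=R_t$, and suppress $x$.

**The query.** For $0\le i\le s$, put $\pi_i(z)=\min\{1,R^{i/s}r(z)\}$. Choose $i$ uniformly from $\{1,\dots,s-1\}$. Independently of $Z$ given $X$, form a set $\mathcal D$ that contains each $z$ independently with probability $\pi_i(z)$. Draw independent fair signs $\sigma=(\sigma_z)_{z\in[K]}$. Regress $\sigma_Z$ on $(X,i,\mathcal D\cup\{Z\},\sigma)$.

Fix $x$ and $i$. For a set $F$ and $z\in F$,

$$
P(Z=z,\ \mathcal D\cup\{Z\}=F)=\frac{p(z)}{\pi_i(z)}\,P(\mathcal D=F).
$$

So the posterior probability $\alpha_z(F)$ of $Z=z$ is proportional to $p(z)/\pi_i(z)$ on $F$. The regression function is $g=\sum_z\alpha_z(F)\sigma_z$. From the answer, compute $\hat\alpha_z(F)=E_\sigma[\hat g\sigma_z]$. Bessel's inequality gives

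$$
\sum_z\hat\alpha_z(F)^2\le1,\qquad \sum_z\{\hat\alpha_z(F)-\alpha_z(F)\}^2\le E_\sigma(\hat g-g)^2. \tag{5}
$$

Define

$$
H_i=\big\{z:\ P_{\mathcal D}\{\hat\alpha_z(\mathcal D\cup\{z\})>3/4\}\ge1/2\big\}.
$$

**The set $H_i$ is small.** By (5), each $F$ has at most one $z$ with $\hat\alpha_z(F)>3/4$. Hence

$$
1\ge\sum_zP\{z\in\mathcal D,\ \hat\alpha_z(\mathcal D)>3/4\}\ge\tfrac12\sum_{z\in H_i}\pi_i(z). \tag{6}
$$

**It contains most heavy values.** Call $z$ *$i$-heavy* if $p(z)\ge28\pi_i(z)$. The sum of $p/\pi_i$ over $\mathcal D\setminus\{z\}$ has mean at most 1, so it is at most 4 with probability at least $3/4$. On that event, an $i$-heavy $z$ has $\alpha_z(\mathcal D\cup\{z\})\ge7/8$.

If this $z$ is not in $H_i$, then $\alpha_z-\hat\alpha_z\ge1/8$ with probability at least $1/4$. By (5), the $p$-mass of the $i$-heavy values outside $H_i$ is at most 256 times the mean squared regression error given $(x,i)$. Sum over $i$ and average over $X$. The probability that $Z$ is $i$-heavy but outside $H_i$ for some $i\in\{1,\dots,s-1\}$ is at most $256s\epsilon^2$.

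**The update.** Put $H_0=[K]$, and let $r_{t+1}$ be the normalization of

$$
\frac1{2s}\sum_{i=0}^{s-1}\pi_i(z)\,\mathrm I(z\in H_i).
$$

This function is positive and has mass at most 1 by (6), so normalizing can only increase it.

Suppose $p(z)\le Rr(z)$, and that $z\in H_i$ whenever $z$ is $i$-heavy with $1\le i<s$. Let $i$ be the largest such index, or 0 if there is none. Then $z\in H_i$ and $p(z)\le28\pi_{i+1}(z)$; when $i=s-1$, this follows from $p(z)\le\pi_s(z)$. Therefore

$$
p(z)\le28R^{1/s}\pi_i(z)\le56sR^{1/s}r_{t+1}(z),
$$

which proves (4). After $\tau$ rounds,

$$
R_\tau\le(56s)^{s/(s-1)}K^{s^{-\tau}}\le2(56s)^{s/(s-1)}=O(s).
$$

**The last query.** Write $r=r_\tau$ and $R=R_\tau$. Stack in equal proportions the real records, with response 1, and records with $Z$ redrawn from $r(\cdot\mid X)$, with response $-1$. The regression on $(X,Z)$ is $(p-r)/(p+r)$.

Clip both this function and the answer above at $(R-1)/(R+1)$, and call the results $g'$ and $\hat g$. Then $g'=(p'-r)/(p'+r)$, where $p'=\min(p,Rr)$. Put $\tilde p=r(1+\hat g)/(1-\hat g)$. We have

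$$
|\tilde p-p'|=\frac{(p'+r)\,|\hat g-g'|}{1-\hat g}\le(R+1)\,\frac{p+r}{2}\,|\hat g-g'| .
$$

Summing over $z$ and using (4) gives $E\sum_z|\tilde p-p|\le(R+1)\epsilon+256s\tau\epsilon^2$. Let $\hat p$ be the normalization of $\tilde p$, or $r$ if $\tilde p$ vanishes. This at most doubles the error. ∎

### A.8 Proof of Theorem 3

We may assume $\epsilon_0\le1$, so that $\epsilon\le1/2$.

**Upper bound.** Apply Proposition 4.1 to the source for $Z$, with $s=\lceil\epsilon^{-1/2}\rceil$. Then $\tau\le1+2\log\log K/\log(1/\epsilon)$ and $\tau\epsilon=O(1)$. So $\hat p$ has error $O(\sqrt\epsilon)$.

Make three more queries. First, regress $Y$ on $(X,W,Z)$ in the source for $Y$, obtaining $\hat\mu$. Second, regress $\sum_z\hat\mu(X,W,z)\hat p(z\mid X)$ on $X$ in the source for $W$. Third, regress that answer on a constant in the source for $X$, and clip to $[0,1]$. By Assumption 1,

$$
|\hat\theta-\theta|\le C\cdot O(\sqrt\epsilon)+2\sqrt C\epsilon+\epsilon .
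$$

This is at most $1/10$ if $\epsilon_0$ is small enough. Hence $q^*\le\tau+4$.

**Lower bound.** Let $q=q^*$, $c=2$ and $B=\lceil20(q+1)/\epsilon^2\rceil$. Suppose $K\ge3\cdot2^{2B^q}$. We can then let every source be a level-$\ell$ law from Lemma A.2, with $Y=\mathrm I(W_Z=1)$. Assumption 1 holds, and $\theta$ is $2/3$ or $1/3$ according to the parity of $\ell$. For every $n$, the risk is at least $1/6-1/20>1/10$, a contradiction.

Thus $K<3\cdot2^{2B^q}$. Since $K\ge16$, this forces $q\ge1$ and $\log\log K<2q\log B$. If $q\le\log\log K$, then $q\le1/\epsilon$ and $B\le41\epsilon^{-3}\le\epsilon^{-9}$, so

$$
q\ge\frac{\log\log K}{18\log(1/\epsilon)} .
$$

If $q>\log\log K$, the same inequality is immediate. Together with $q\ge1$, this proves the theorem. ∎
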